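\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\MMSE}{\mathrm{MMSE}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mob}{mob}

\title{The Computational Threshold for Clustering Gaussian Mixtures\\
with More Clusters than Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ points in $\RR^d$ drawn from $K$ identity-covariance Gaussians whose centers are arbitrary, subject to being at distance at least $\Delta$ from one another. How large must $\Delta$ be for the clusters to be recovered efficiently? When $K>d$, the answer was known only for normally distributed centers. We show that these are not the hardest centers, and that the threshold for arbitrary centers is given by
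\[ \Delta_*^4=\sup_{j\ge1}\ \min\{d,K^{1/(j-1)}\}\cdot\min\{1,K^2/n\}^{1/j}. \]
Whenever $n,d,\Delta$ grow as powers of $K$, we prove two matching statements. Above $\Delta_*$, a polynomial-time algorithm recovers the clusters exactly, for every configuration of centers. Below $\Delta_*$, there is a distribution over centers for which polynomials of degree $K^{\Omega(1)}$ do asymptotically no better than a constant estimator. In particular, at small separation the number of samples needed is $K^{7/2}$ throughout the range $K^{1/2}\le d\le K^{3/4}$, and its exponent decreases to $3$ along a staircase as the dimension shrinks. The algorithm relies on an approximate form of Macaulay's bound on the growth of Hilbert functions, which we derive from strong subadditivity of von Neumann entropy.
\end{abstract}

\section{Introduction}

Clustering a mixture of Gaussians is one of the basic tasks of unsupervised learning. It has been a testing ground for distance-based methods~\cite{Das99}, spectral methods~\cite{VW04}, sum-of-squares~\cite{HL18,KSS18}, filtering~\cite{DKS18}, and high-order moments~\cite{LL22,DK24}. We study the isotropic, balanced case, in which $n$ points in $\RR^d$ fall into $K$ clusters of comparable size, the noise has identity covariance, and the centers are separated by at least $\Delta$.

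Without computational constraints, the clusters can be recovered once $\Delta^2$ exceeds $1+\sqrt{dK/n}$ by a polylogarithmic factor~\cite{RV17,EGV24}. Efficient algorithms ask for more. Up to logarithms, comparing distances works when $\Delta^2\ge\sqrt d$, and a spectral projection reduces the dimension to $K$ when $\Delta^2\ge\sqrt{dK^2/n}$. Liu and Li~\cite{LL22} reach polylogarithmic separation in polynomial time, using a number of samples that is a large unspecified polynomial in $d$ and $K$.

\paragraph{Statistical-computational gaps.}
Our goal is to find the best tradeoff between separation and sample size that an efficient algorithm can achieve. Even, Giraud and Verzelen~\cite{EGV24,EGV25} did this for $n\le dK$. For $d\ge K$, Carpentier and Verzelen~\cite{CV26a} gave evidence of hardness below
\begin{equation}\label{eq:cv}
\Delta^2=1+\min\Big\{\sqrt d,\ \sqrt{dK^2/n}+K/n^{1/4}\Big\},
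\end{equation}
and conjectured that this rate is achievable for arbitrary centers. For the \emph{overcomplete} regime $K>d$, they proved a first new lower bound in~\cite{CV26b}, and in~\cite{CV26c} they determined the threshold for normally distributed centers. The threshold for arbitrary centers remained open. We determine it here.

\paragraph{The low-degree framework.}
As in these works, hardness means the failure of all estimators that are low-degree polynomials in the data. This criterion was formulated for estimation problems by Schramm and Wein~\cite{SW22}. For many natural problems, polynomials of logarithmic degree match the best known polynomial-time algorithms, so their failure is taken as evidence of computational hardness. It is not a proof of hardness against all algorithms; see~\cite{Wei25} for a survey and caveats.

\subsection{Clustering with Arbitrary Centers}

\begin{problem}[Clustering]\label{prob:main}
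Let $\mu_1,\dots,\mu_K\in\RR^d$ have pairwise distances at least $\Delta$. Let $z_1,\dots,z_n\in[K]$ take each value at least $n/(2K)$ times. Given $K$ and independent samples $Y_i\sim\cN(\mu_{z_i},I_d)$, recover the partition of $[n]$ defined by $z$.
\end{problem}

A lower bound requires a distribution over instances. Ours pairs each center with its negative, as in~\cite{CV26a}, and confines the centers to a subspace whose dimension $p$ we will optimize.

\begin{problem}[Symmetric random centers]\label{prob:prior}
Let $K=2m$, $n\ge2$ and $1\le p\le d$. Draw $\nu_1,\dots,\nu_m$ from $\cN(0,\frac{\Delta^2}{p}I_p)$ and pad them with zeros to lie in $\RR^d$. We observe
\[ Y_i=s_i\nu_{k_i}+g_i\qquad(1\le i\le n), \]
where $(s_i,k_i)$ is uniform on $\{\pm1\}\times[m]$, $g_i\sim\cN(0,I_d)$, and all these variables are independent. The goal is to estimate $\chi:=\mathbf 1\{(s_1,k_1)=(s_2,k_2)\}$.
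\end{problem}

By the chi-squared and binomial tail bounds, this is a valid instance of Problem~\ref{prob:main} with probability at least
\begin{equation}\label{eq:valid}
1-K^2e^{-p/16}-Ke^{-n/(8K)}.
\end{equation}

\subsection{Main Results}

Let $\MMSE_{\le D}$ be the infimum of $\EE[(f(Y)-\chi)^2]$ over polynomials $f$ of degree at most $D$ in the entries of $Y$. The best constant estimator has error $\Var(\chi)$. With the convention $1/0=\infty$, define
\begin{equation}\label{eq:threshold}
\Delta_*^4=\Delta_*(n,d,K)^4:=\sup_{j\ge1}\ \min\{d,K^{1/(j-1)}\}\cdot\min\{1,K^2/n\}^{1/j},
\end{equation}
where $j$ ranges over integers. Letting $j\to\infty$ shows that $\Delta_*\ge1$.

\begin{theorem}\label{thm:main}
Fix $\alpha>0$, $\beta>1$ and $\gamma>0$. Let $K\to\infty$ with $d=\Theta(K^\alpha)$, $n=\Theta(K^\beta)$ and $\Delta^2=\Theta(K^\gamma)$, and put
\[ \gamma_*:=\frac12\,\sup_{j\ge1}\left(\min\Big\{\alpha,\frac1{j-1}\Big\}-\frac{\max\{\beta-2,0\}}{j}\right). \]
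\begin{itemize}
\item (``Easy'') If $\gamma>\gamma_*$, a polynomial-time algorithm solves every instance of Problem~\ref{prob:main} exactly with probability $1-o(1)$.
\item (``Hard'') If $\gamma<\gamma_*$ and $K$ is even, there is a choice of $p$ for which Problem~\ref{prob:prior} produces a valid instance with probability $1-o(1)$, and $\MMSE_{\le K^c}\ge(1-o(1))\Var(\chi)$ for a constant $c=c(\alpha,\beta,\gamma)>0$.
\end{itemize}
\end{theorem}

Section~\ref{sec:general} gives non-asymptotic versions, which match up to polylogarithmic factors when $\gamma_*>0$. The exponent in the running time depends on $\gamma$.

The theorem can also be read as a statement about sample size. As $\gamma\to0$, the critical value of $n$ tends, on the exponent scale, to $K^2\max_j\min\{d^j,K^{j/(j-1)}\}$. For $d\le K$ the first few cases are as follows.
\[
\begin{array}{c|ccccc}
\alpha&[3/4,1]&[1/2,3/4]&[4/9,1/2]&[1/3,4/9]&\cdots\\ \hline
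\text{critical }n&K^2d^2&K^{7/2}&K^2d^3&K^{10/3}&\cdots
\end{array}
\]
The exponent is always larger than $3$ and tends to $3$ as $\alpha\to0$. By comparison, about $Kd$ samples suffice statistically.

\subsection{Discussion}

\subsubsection{Comparison with normally distributed centers}

The closest earlier result is~\cite{CV26c}. For normally distributed centers, $K=d^{q/2}$ with $q>2$, and subpolynomial separation, it shows that low-degree polynomials need about $K^3d^{(\lceil q\rceil-q)/2}=K^2d^{\lceil q\rceil/2}$ samples, and that this many suffice when $q$ is not an integer. Our lower bound exhibits harder centers. At $d=K^{0.9}$ the exponent of $n$ rises from $3.35$ to $3.8$, and at $d=K^{0.6}$ it rises from $3.2$ to $3.5$. Our algorithm shows that no configuration of centers is harder still.

For $d\ge K$, formula~\eqref{eq:threshold} reduces to~\eqref{eq:cv}. Its terms $j=1$ and $j=2$ are the lower bounds of~\cite{EGV25} and~\cite{CV26a}. As a by-product, our algorithm confirms Conjecture~1 of~\cite{CV26a} whenever~\eqref{eq:cv} is at least a fixed power of $K$.

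\subsubsection{Where the formula comes from}

Here is a heuristic explanation. In Problem~\ref{prob:prior} the odd moments of the mixture vanish. The moment tensor of order $2j$ can be useless to an efficient algorithm for two reasons. If $K\gg p^j$, it has too many components to be decomposed, even when it is known exactly~\cite{Wei23}. If $n(\Delta^4/p)^j\ll K^2$, its components are lost in sampling noise. An adversary who takes $p$ just below $\min\{d,K^{1/(j-1)}\}$ defeats all orders less than $2j$ in the first way, and can hope to defeat the remaining orders in the second way. This gives the $j$th term of~\eqref{eq:threshold}.

\subsection{Proof Techniques}

\subsubsection{Lower bound}

A polynomial $f(Y)$ is a function of two independent Gaussian arrays, the noise and the centers. Its norm controls its expected derivatives in either array. The cumulant method of~\cite{SW22} uses only the noise. The idea of expanding in the random components of a tensor, and then inverting the resulting linear system, comes from~\cite{Wei23}; see~\cite{SoW25} for a general formulation. We index derivatives by multigraphs, which are also used in~\cite{CV26a} to index invariant polynomials. At a vertex of large degree we differentiate in the noise, and at a vertex of small degree we differentiate in a center. After cancelling disconnected terms, we show that these mixed derivatives are related to the ordinary ones by a matrix close to the identity in a suitable weighted norm.

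\subsubsection{Upper bound}

Following Liu and Li~\cite{LL22}, we estimate the span of the vectors $\mu_k^{\otimes s}$ one order at a time, using the previous order to restrict the search. If the search space has dimension $N$, one can hope to use $K^2N/\Delta^{4s}$ samples. Tensoring the previous span with $\RR^d$ gives $N=Kd$, which is too large. But the vectors we seek are symmetric tensors, and Macaulay's theorem~\cite{Mac27} suggests that symmetry should leave only about $K^{s/(s-1)}$ dimensions. We prove a version of this bound that tolerates estimation error. It produces exactly the terms of~\eqref{eq:threshold}.

For arbitrary centers there is a second obstacle: the estimate at order $s$ is accurate only if the moment matrices of lower order have small norm. When one of them is large, we use it to discard points, in the spirit of the filtering algorithms of~\cite{DKS18,DKKLT22}. We do this separately for each pair of points, always keeping the two clusters that contain the pair.

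\subsection{Future Directions}

\begin{itemize}
\item \textbf{Polylogarithmic separation:} When $\Delta_*=K^{o(1)}$, our algorithm loses a factor $K^\varepsilon$ in the separation and takes time $n^{O(1/\varepsilon)}$. We do not know whether the implicit tensor representations of~\cite{LL22,DK24} can remove this loss at the optimal sample size.
\item \textbf{Other noise distributions:} The algorithm splits each sample into independent noisier copies, a step that is specific to Gaussian noise.
\end{itemize}

\section{General Setting and Results}\label{sec:general}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $j\ge1$ and $D\ge2$ be integers, and let $\Lambda=D^{8j+11}$. In Problem~\ref{prob:prior}, suppose that
\begin{equation}\label{eq:hard}
(\Lambda^2p)^{j-1}\le m\qquad\text{and}\qquad \Lambda^2\Delta^4\le p\cdot\min\{1,m^2/n\}^{1/j}.
\end{equation}
Then every polynomial $f$ of degree at most $D$ satisfies
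\[ \big|\EE[f(Y)\mid\chi=1]-\EE[f(Y)]\big|\le\frac2D\sqrt{\Var f(Y)}. \]
Consequently $\MMSE_{\le D}\ge\big(1-\frac{4}{D^2(K-1)}\big)\Var(\chi)$.
\end{theorem}

We count arithmetic operations on real numbers, and we allow Gaussian sampling and eigendecompositions at polynomial cost.

\begin{theorem}[Upper bound]\label{thm:upper}
For every integer $J\ge2$ there are constants $C,n_0$ and a randomized algorithm with running time $n^{O(J)}d^{O(1)}$ such that the following holds. If $n\ge n_0$, $K\ge2$, $d\ge1$ and
\[ \Delta^2\ge(\log n)^{C}\big(\Delta_*^2+K^{1/J}\big), \]
then the algorithm solves any instance of Problem~\ref{prob:main} exactly with probability at least $1-1/n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\Delta_*^2=\Theta(K^{\gamma_*})$. If $\gamma>\gamma_*$, apply Theorem~\ref{thm:upper} with $J>1/\gamma$. If $\gamma<\gamma_*$, choose $j$ whose term in the supremum defining $\gamma_*$ exceeds $2\gamma$. Take $D=\lceil K^c\rceil$ and $p=\lfloor\Lambda^{-2}\min\{d,m^{1/(j-1)}\}\rfloor$. For small $c$ and large $K$, condition~\eqref{eq:hard} holds. It implies $p\ge\Delta^4=K^{\Omega(1)}$, so~\eqref{eq:valid} tends to $1$.
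\end{proof}

\begin{remark}[Logarithmic factors]
If $\gamma_*>0$, the supremum in~\eqref{eq:threshold} is attained at a bounded $j$. Taking $D$ polylogarithmic and $J\ge1/\gamma_*$ in the same argument gives hardness at $\Delta=\Delta_*/(\log n)^{O(1)}$ and recovery at $\Delta=\Delta_*(\log n)^{O(1)}$.
\end{remark}

\section{Proof of Theorem~\ref{thm:lower}: Lower Bound}

\subsection{Setup}

The last $d-p$ coordinates of the samples are independent noise. Averaging $f$ over them preserves both expectations in the theorem and increases neither the degree nor the variance. We may therefore assume $d=p$. Fix $f$ of degree at most $D$ with $\EE f=0$ and $\EE f^2=1$, and put
\[ a=\Delta^2/p,\qquad L=D^{4j+5},\qquad\text{so that }\Lambda=DL^2. \]
Encode the labels by the signed basis vectors $\xi_i=s_ie_{k_i}\in\RR^m$. Then $Y_i=\sum_k\xi_{ik}\nu_k+g_i$.

Let $t_1,\dots,t_n$ be vectors of $p$ formal variables each. A power series in $t$ acts on $f$ by substituting the gradient $\partial/\partial Y_i$ for $t_i$. Terms of degree greater than $D$ act as zero. Define
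\[ u_k:=\sum_{i=1}^n\xi_{ik}t_i\qquad(1\le k\le m). \]
For fixed $\xi$, the chain rule shows that $t_i$ acts as $\partial/\partial g_i$ and $u_k$ acts as $\partial/\partial\nu_k$.

\begin{definition}[Diagram]
A \emph{diagram} $G$ is a finite multigraph, with loops allowed, that has two \emph{roots} named $1$ and $2$. Its other vertices are called \emph{free} and must have positive even degree. A free vertex is \emph{light} if its degree is at most $2j-2$, and \emph{heavy} otherwise. We write $e(G)$ for the number of edges and $v(G)$ for the number of free vertices. Note that $v(G)\le e(G)$.
\end{definition}

To a diagram we attach the polynomial
\[ F_G:=\sum_\phi\ \prod_{\{x,y\}\in E(G)}\langle t_{\phi(x)},t_{\phi(y)}\rangle, \]
where $\phi$ ranges over all maps $V(G)\to[n]$, not necessarily injective, with $\phi(1)=1$ and $\phi(2)=2$. We define $F_G^*$ in the same way, except that a light vertex $x$ takes its label in $[m]$ and carries $u_{\phi(x)}$ in place of $t_{\phi(x)}$. Set
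\[ y_G:=\EE[(F_Gf)(Y)],\qquad y_G^*:=\EE[(F_G^*f)(Y)],\qquad \omega(G):=m^{v(G)}a^{-e(G)}L^{-e(G)-v(G)}. \]
Both $y_G$ and $y_G^*$ vanish when $2e(G)>D$, and up to isomorphism only finitely many diagrams remain.

\subsection{Proof Overview}

We first prove $|y_G^*|\le\omega(G)$ by Gaussian integration by parts. We then express $y^*$ as a linear function of $y$, and deduce that $|y_G|\le\frac32\omega(G)$. Finally we expand $\EE[(K\chi-1)f]$ in terms of the $y_G$.

\subsection{Bounding $y_G^*$}

\begin{lemma}\label{lem:star}
Every diagram satisfies $|y_G^*|\le\omega(G)$.
\end{lemma}

\begin{proof}
For a polynomial $P=\sum_\eta P_\eta w^\eta$, let $\|P\|^2=\sum_\eta\eta!\,P_\eta^2$. If $W$ is a standard Gaussian vector and $h$ is a polynomial, then $\EE[\partial^\eta h(W)]=\EE[H_\eta(W)h(W)]$, where the Hermite polynomials $H_\eta$ are orthogonal with $\EE H_\eta^2=\eta!$. Hence
\[ |\EE[P(\partial)h(W)]|\le\|P\|\,(\EE h(W)^2)^{1/2}. \]
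Suppose $G$ has $e\le D/2$ edges and $v$ free vertices, of which $\ell$ are light, with total degree $\lambda$. Apply the inequality conditionally on $\xi$ with $W=(g,\nu/\sqrt a)$, and then average over $\xi$. This gives $|y_G^*|\le a^{-\lambda/2}\|F_G^*\|$, where $F_G^*$ is now regarded as a polynomial in separate variables $t$ and $u$.

Expanding the inner products writes $F_G^*$ as a sum of $n^{v-\ell}m^\ell p^e$ products, each with one variable per half-edge. The inner product of two such products, in the norm above, counts the permutations of half-edges that turn the first assignment of variables into the second. The first assignment and the permutation determine the second term. Therefore $\|F_G^*\|^2\le(2e)!\,n^{v-\ell}m^\ell p^e$.

Put $\rho=a\sqrt p=\Delta^2/\sqrt p$. Since $(2e)!\,L^{2(e+v)}\le\Lambda^{2e}$, we obtain
\[ \frac{|y_G^*|^2}{\omega(G)^2}\le
\prod_{x\text{ root}}(\Lambda\rho)^{\deg x}
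\prod_{x\text{ heavy}}\frac{n(\Lambda\rho)^{\deg x}}{m^2}
\prod_{x\text{ light}}\frac{(\Lambda^2p)^{(\deg x)/2}}{m}. \]
Heavy vertices have degree at least $2j$, so every factor is at most $1$ by~\eqref{eq:hard}.
\end{proof}

\subsection{Averaging Out the Labels}

Let $H:=\frac a2\sum_k\langle u_k,u_k\rangle$. For a polynomial $P$ in $t$ whose coefficients depend on $\xi$, define the deterministic formal power series
\[ [P]:=\EE_\xi[Pe^H]\,/\,\EE_\xi[e^H]. \]
The denominator has constant term $1$, so the quotient exists.

\begin{lemma}\label{lem:avg}
$\EE[(Pf)(Y)]=\EE[([P]f)(Y)]$.
\end{lemma}

\begin{proof}
Given $\xi$, the array $Y$ is Gaussian with moment generating function $e^{H+\|t\|^2/2}$. So $\EE[h(Y)\mid\xi]=(e^{H+\|t\|^2/2}h)(0)$ for every polynomial $h$. Both sides of the claim therefore equal $(\EE_\xi[Pe^H]\,e^{\|t\|^2/2}f)(0)$.
\end{proof}

We compute $[P]$ using set partitions. Write $\sigma\le\pi$ if $\sigma$ refines $\pi$, write $|\sigma|$ for the number of blocks, and write $\sigma\vee\tau$ for the finest common coarsening. The M\"obius function is $\mob(\sigma,\pi)=\prod_{B\in\pi}(-1)^{n_B-1}(n_B-1)!$, where $n_B$ is the number of blocks of $\sigma$ inside $B$. We need three elementary facts.

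First, counting permutations by their cycles gives $\sum_{\pi\ge\sigma}|\mob(\sigma,\pi)|=|\sigma|!$. Summing over $\sigma$ then counts ordered partitions, so on a set of size $N$,
\begin{equation}\label{eq:count}
\sum_{\sigma\le\pi}|\mob(\sigma,\pi)|\le N^N.
\end{equation}
Second, merging two blocks of $\sigma$ lowers $|\sigma\vee\tau|$ by at most one, so
\begin{equation}\label{eq:mono}
|\sigma|-|\sigma\vee\tau|\ge|\pi|-|\pi\vee\tau|\qquad\text{whenever }\sigma\le\pi.
\end{equation}
Third, let $\varphi$ be a function of $N$ labels. Let $\varphi_\sigma$ be its mean when arguments in the same block of $\sigma$ are equal and different blocks receive independent uniform labels. M\"obius inversion gives, for all $i_1,\dots,i_N\in[n]$,
\begin{equation}\label{eq:mobius}
\EE\,\varphi(\xi_{i_1},\dots,\xi_{i_N})=\sum_{\sigma\le\pi}\mob(\sigma,\pi)\,\varphi_\sigma\cdot\mathbf 1\{i\text{ is constant on each block of }\pi\}.
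\end{equation}

\begin{definition}[Admissible triple]
Given a diagram $G$ and $r\ge0$, add $r$ numbered \emph{extra} vertices, each carrying one loop. The half-edges at light and extra vertices are called \emph{slots}. Let $\tau$ be the partition of the slots by vertex. For partitions $\sigma\le\pi$ of the slots, the triple $(r,\sigma,\pi)$ is \emph{admissible} if every block of $\sigma$ has even size and every block of $\pi\vee\tau$ contains a slot at a light vertex. We then form a diagram $G_{r,\pi}$ by removing the light and extra vertices and attaching the slots in each block of $\pi$ to a new free vertex.
\end{definition}

\begin{lemma}\label{lem:expand}
For every diagram $G$,
\[ [F_G^*]=\sum_{(r,\sigma,\pi)\text{ admissible}}\frac{(a/2)^r}{r!}\,\mob(\sigma,\pi)\,m^{|\sigma\vee\tau|-|\sigma|}\,F_{G_{r,\pi}}. \]
\end{lemma}

\begin{proof}
In $F_G^*H^r$, each factor $H$ is $a/2$ times the sum attached to an extra vertex. Substitute $u_k=\sum_i\xi_{ik}t_i$, so that each slot $h$ receives an index $i_h\in[n]$ and carries $t_{i_h}$. The labels enter only through the factor
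\[ \varphi=\prod_{B\in\tau}\ \sum_{k=1}^m\ \prod_{h\in B}\xi_{i_hk}. \]
This is the product of the signs $s_{i_h}$ if $k_{i_h}$ is constant on every block of $\tau$, and it is zero otherwise. Thus $\varphi_\sigma=m^{|\sigma\vee\tau|-|\sigma|}$ if all blocks of $\sigma$ are even, and $\varphi_\sigma=0$ if not. By~\eqref{eq:mobius}, $\EE_\xi[F_G^*e^H]$ equals the stated sum without the condition on $\pi\vee\tau$.

Now split the extra vertices according to whether their block of $\pi\vee\tau$ meets a light vertex. If $r'$ of them do, there are $\binom r{r'}$ choices for which ones. The others share no edge or vertex with the rest of $G_{r,\pi}$. The M\"obius function, the power of $m$ and the polynomial $F_{G_{r,\pi}}$ all factor across this split; for the polynomial, this uses that $\phi$ need not be injective. The sum therefore factors as the admissible sum times the unrestricted sum for the edgeless diagram. The latter is $\EE_\xi[e^H]$.
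\end{proof}

\subsection{Bounding $y_G$}

\begin{lemma}\label{lem:y}
Every diagram satisfies $|y_G|\le\frac32\omega(G)$.
\end{lemma}

\begin{proof}
If $j=1$ there are no light vertices and $y_G=y_G^*$. So assume $j\ge2$, in which case~\eqref{eq:hard} gives $m\ge L^2$. Let $A=\max_G|y_G|/\omega(G)$, and fix $G$ with $2e(G)\le D$ and with $\ell$ light vertices. Lemmas~\ref{lem:avg} and~\ref{lem:expand} express $y_G^*$ as a sum over admissible triples. Only those with $2(e(G)+r)\le D$ contribute, so there are at most $D$ slots. For such a triple, define the nonnegative integers
\[ x=\ell-|\pi\vee\tau|,\qquad x'=|\pi|-|\pi\vee\tau|,\qquad w=|\sigma|-|\sigma\vee\tau|,\qquad\kappa=r+x+w. \]
By~\eqref{eq:mono} we have $w\ge x'$. If $\kappa=0$, then $r=0$, $\tau\le\sigma\le\pi$ and $|\pi|=|\tau|$. Hence $\sigma=\pi=\tau$, and the term is exactly $y_G$.

In general $G_{r,\pi}$ has $r$ more edges and $x'-x$ more free vertices than $G$. The absolute value of its term is thus at most $A\,\omega(G)\,|\mob(\sigma,\pi)|$ times
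\[ m^{-(w-x')-x}L^{-r-x'+x}\le L^{-2(w-x')-2x-r-x'+x}\le L^{-\kappa}. \]

It remains to count the triples with a given $\kappa\ge1$. Call a block of $\tau$ \emph{touched} unless it is a block of both $\sigma$ and $\pi$. Since $|\tau|-|\pi\vee\tau|=r+x$, at most $2(r+x)$ blocks of $\tau$ share their block of $\pi\vee\tau$ with another. By admissibility these include all the extra vertices. Any other touched block is a block of $\sigma\vee\tau$ that is split by $\sigma$, so it contributes at least $1$ to $w$. In total at most $2\kappa$ blocks are touched, and they contain at most $\min\{D,4j\kappa\}$ slots.

There are at most $\kappa+1\le D^\kappa$ choices of $r$, and at most $(\ell+1)^{2\kappa}\le D^{2\kappa}$ choices of the touched light vertices. By~\eqref{eq:count}, the sum of $|\mob(\sigma,\pi)|$ over partitions of the touched slots is at most $D^{4j\kappa}$. Therefore
\[ \frac{|y_G^*-y_G|}{\omega(G)}\le A\sum_{\kappa\ge1}\Big(\frac{D^{4j+3}}{L}\Big)^\kappa\le\frac A3. \]
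Lemma~\ref{lem:star} now gives $A\le1+A/3$.
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We expand $[K\chi]$ as in Lemma~\ref{lem:expand}. Besides the $2r$ slots from $H^r$, there are two \emph{marked} slots whose indices are fixed to $1$ and $2$. They carry no variable $t$, form one block of $\tau$, and contribute the factor $K\mathbf 1\{\text{their labels are equal}\}$ to $\varphi$. In~\eqref{eq:mobius}, only partitions $\pi$ that separate the marked slots occur. Dividing by $\EE_\xi[e^H]$ leaves, by the same factorization, the terms with $|\pi\vee\tau|=1$. The term $r=0$ is $K\EE\chi=1$. Hence
\[ [K\chi]=1+\sum_{r\ge1}\frac{(a/2)^r}{r!}\sum_{\sigma\le\pi}\mob(\sigma,\pi)\,\varphi_\sigma\,F_{G_\pi}, \]
with these restrictions on $\pi$. Here $G_\pi$ has $r$ edges, its vertices are the blocks of $\pi$, and its roots are the blocks containing the marked slots.

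The random signs force $\varphi_\sigma=0$ unless every block of $\sigma$ without a marked slot is even. So every $G_\pi$ that contributes is a diagram. By~\eqref{eq:mono},
\[ |\varphi_\sigma|\le Km^{|\sigma\vee\tau|-|\sigma|}\le Km^{1-|\pi|}=2m^{-v(G_\pi)}. \]
For $1\le r\le D/2$ we have $(2r+2)^{2r+2}\le D^{8r}$, and $L\ge D^9$. Lemmas~\ref{lem:avg} and~\ref{lem:y}, together with~\eqref{eq:count}, give
\[ |\EE[(K\chi-1)f]|\le3\sum_{1\le r\le D/2}\frac{(2r+2)^{2r+2}}{(2L)^r}\le3\sum_{r\ge1}(2D)^{-r}\le\frac2D. \]
The left side equals $|\EE[f\mid\chi=1]-\EE f|$, which proves the first claim. It also equals $K|\mathrm{Cov}(\chi,f)|$. The second claim follows because $\MMSE_{\le D}=\Var(\chi)-\sup_f\mathrm{Cov}(\chi,f)^2/\Var(f)$ and $\Var(\chi)=(K-1)/K^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}: Upper Bound}

\subsection{Preliminaries}

Fix $J$ and let $n$ be large. We write $u\lesssim v$ if $u\le(\log n)^{C'}v$ for a constant $C'$ depending only on $J$. The parameters $B_0$ and $B$ below are sufficiently large powers of $\log n$. They are chosen last, and the factors hidden by $\lesssim$ do not depend on them.

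Each basic estimate that is said to hold \emph{with high probability} (w.h.p.) fails with probability $O(n^{-10})$, conditionally on the data used before it. We use $\lesssim n^3$ such estimates, so we may assume that they all hold. The norm of a matrix is its operator norm. A \emph{density matrix} is a positive semidefinite matrix of trace one.

\begin{fact}[Hypercontractivity; see {\cite[Chapters 5--6]{Jan97}}]\label{fact:hyper}
If $Z$ is a polynomial of degree at most $2J$ in Gaussian variables, then $\|Z\|_{L^q}\le C_Jq^J\|Z\|_{L^1}$ for all $q\ge2$.
\end{fact}

Suppose also that $Z\ge0$. The average of $\ell$ independent copies of $Z$ has the same degree, and its standard deviation is $O_J(\ell^{-1/2}\EE Z)$. Apply Fact~\ref{fact:hyper} to the centered average with $q=10\log n$. This shows that for some $\ell\lesssim1$,
\begin{equation}\label{eq:average}
\text{the average lies in }[0.9\,\EE Z,\ 1.1\,\EE Z]\quad\text{w.h.p.}
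\end{equation}

\begin{fact}[Matrix Rosenthal inequality; {\cite[Theorem A.1]{CGT12}} and symmetrization]\label{fact:ros}
For independent random symmetric $N\times N$ matrices $A_i$ and $q\ge2+2\log N$,
\[ \Big(\EE\Big\|\sum_i(A_i-\EE A_i)\Big\|^q\Big)^{1/q}\le C\sqrt q\,\Big\|\sum_i\EE A_i^2\Big\|^{1/2}+Cq\Big(\EE\max_i\|A_i\|^q\Big)^{1/q}, \]
where $C$ is an absolute constant.
\end{fact}

We also use that the singular values of an $N\times M$ standard Gaussian matrix, $N\ge M$, lie within $\sqrt M+t$ of $\sqrt N$ with probability at least $1-2e^{-t^2/2}$~\cite{DS01}.

\paragraph{Fresh copies.}
The following device is standard (see e.g.~\cite{BBH18}). Stack $Y_i$ with $T-1$ new standard Gaussian vectors, and apply a $T\times T$ orthogonal matrix whose first column has all entries $1/\sqrt T$. The result is $T$ independent samples from $\cN(\mu_{z_i}/\sqrt T,I_d)$. We will need $T\lesssim1$ such \emph{fresh copies} of the data set. After rescaling the centers, we may assume that the copies are available and that the separation satisfies
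\begin{equation}\label{eq:sep}
\Delta^2\ge B_0(\Delta_*^2+K^{1/J}).
\end{equation}

\subsection{Reducing the Dimension}

\begin{definition}
An \emph{$R$-graph} is a graph on $[n]$, with loops, that joins $i$ and $i'$ whenever $z_i=z_{i'}$, and joins them only if $\|\mu_{z_i}-\mu_{z_{i'}}\|\le R$.
\end{definition}

An $R$-graph with $R<\Delta$ reveals the partition. Writing $\delta=\mu_{z_i}-\mu_{z_{i'}}$, we have w.h.p.
\[ \big|\|Y_i-Y_{i'}\|^2-2d-\|\delta\|^2\big|\lesssim\|\delta\|+\sqrt d\qquad(i\ne i'). \]
So thresholding the distances in one copy gives an $R_0$-graph with $R_0^2\lesssim\sqrt d$. If $n\le K^2$, then $\Delta_*^2\ge\sqrt d$ and we are done. From now on $n>K^2$.

\begin{lemma}\label{lem:pca}
Suppose $d>K$. Let $\Pi$ project onto the top $K$ right singular vectors of a fresh copy $Y\in\RR^{n\times d}$. Then each difference $\delta$ of two distinct centers satisfies $\|\Pi\delta\|^2\gtrsim\min\{\Delta^2,B_0^2K\}$ w.h.p.
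\end{lemma}

\begin{proof}
Write $Y=X+Z$, where $X=\EE Y$ has rank at most $K$. Averaging over two clusters gives $\delta=X^\top w$ with $\|w\|^2\le4K/n$. The term $j=1$ of~\eqref{eq:threshold} gives $\Delta^2\ge B_0K\sqrt{d/n}$.

Suppose $n\ge d$, and let $E$ project onto the column space of $X$. W.h.p.\ $\|Z^\top Z-nI\|\lesssim\sqrt{nd}$ and $\|EZ\|^2\lesssim d$. For a unit vector $u\in\ker\Pi$ we have $\|Yu\|\le\sigma_{K+1}(Y)\le\|Z\|$, so
\[ \|Xu+EZu\|^2=\|Yu\|^2-\|Zu\|^2+\|EZu\|^2\lesssim\sqrt{nd}. \]
Thus $\|X(I-\Pi)\|^2\lesssim\sqrt{nd}$ and $\|(I-\Pi)\delta\|^2\lesssim\Delta^2/B_0$, which suffices.

Suppose $d>n$, and let $V$ project onto the top $K$ left singular vectors. The same argument applied to $Y^\top$ gives $\|X^\top(I-V)\|^2\lesssim\sqrt{nd}$. The vector
\[ u=Y^\top Vw=\delta-X^\top(I-V)w+Z^\top Vw \]
lies in the range of $\Pi$. Its middle term has squared norm $\lesssim\Delta^2/B_0$. Its last term has squared norm $\lesssim Kd/n$, and the inner product of that term with $\delta$ has magnitude at most $\|w\|\|Z\delta\|\lesssim\sqrt K\|\delta\|\le B_0^{-1/2}\|\delta\|^2$. Hence
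\[ \|\Pi\delta\|^2\ge\frac{\langle u,\delta\rangle^2}{\|u\|^2}\gtrsim\frac{\|\delta\|^4}{\|\delta\|^2+Kd/n}\gtrsim\min\{\Delta^2,B_0^2K\}.\qedhere \]
\end{proof}

If $d>K$, we project all the remaining copies by $\Pi$. Since $\Delta_*$ is nondecreasing in $d$ and $\Delta_*(n,K,K)^2+K^{1/J}\le2K$, condition~\eqref{eq:sep} survives up to a factor $\lesssim1$. So we may assume $d\le K$, and we redefine $\Delta$ to be the known lower bound $B(\Delta_*^2+K^{1/J})^{1/2}$ on the separation.

Compute an $R_0$-graph in this dimension. We are done unless $R_0\ge\Delta$, and in that case $B^4\le\Delta^4\lesssim d$. Define
\[ N_0=1,\qquad N_1=d,\qquad N_u=\min\{d^u,K^{u/(u-1)}\}\quad(u\ge2). \]
By~\eqref{eq:threshold}, our standing assumptions are now
\begin{equation}\label{eq:standing}
B^2\le d\le K\le\sqrt n,\qquad\Delta^2\ge B^2K^{1/J},\qquad N_u\le\frac n{K^2}\Big(\frac\Delta B\Big)^{4u}\quad(u\ge1).
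\end{equation}

\subsection{An Approximate Macaulay Bound}

\begin{lemma}\label{lem:macaulay}
Let $s,d\ge2$, and let $W$ be an orthogonal projector of rank at most $K$ on $(\RR^d)^{\otimes(s-1)}$. One can compute an orthogonal projector $Q$ on $(\RR^d)^{\otimes s}$ of rank at most $16K^{s/(s-1)}$ such that every symmetric tensor $v$ satisfies
\[ \|(I-Q)v\|^2\le(s\log_2d)\,\|((I-W)\otimes I)v\|^2. \]
\end{lemma}

\begin{proof}
Let $\Omega$ be the compression of $(I-W)\otimes I$ to the space of symmetric tensors. Let $Q$ project onto its eigenvectors with eigenvalue at most $\kappa:=1/(s\log_2d)$. The displayed inequality is then immediate.

To bound the rank, assume $Q\ne0$ and let $\rho=Q/\rank Q$. This density matrix is invariant under permuting the tensor factors. Let $h_t$ be the von Neumann entropy, in bits, of its marginal on any $t$ factors. Strong subadditivity~\cite{LR73} states that $H(ABC)+H(B)\le H(AB)+H(BC)$, so $h_{t+1}+h_{t-1}\le2h_t$. Since $h_0=0$, it follows that $h_s\le\frac s{s-1}h_{s-1}$. (This is a case of the quantum Shearer inequality; see~\cite{CL08}.)

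The marginal on the first $s-1$ factors has mass at most $\kappa$ outside the range of $W$. Deleting its off-diagonal blocks with respect to $W$ does not decrease the entropy, so
\[ h_{s-1}\le1+\log_2K+\kappa(s-1)\log_2d\le\log_2(4K). \]
Therefore $\rank Q=2^{h_s}\le(4K)^{s/(s-1)}\le16K^{s/(s-1)}$.
\end{proof}

\subsection{Estimating the Moments}

Let $S\subseteq[n]$ and $c\in\RR^d$ be determined by copies that have already been used. Write
\[ x_i=\mu_{z_i}-c,\qquad M_s=\sum_{i\in S}(x_ix_i^\top)^{\otimes s}. \]
Each $M_s$ is positive semidefinite and has rank at most $K$. Subtracting $c$ from fresh copies gives independent samples from $\cN(x_i,I)$.

\begin{lemma}\label{lem:moments}
Suppose $\|x_i\|\le r$ for all $i\in S$, where $r\ge\Delta$, and put $U_s=(n/K)r^{2s}$. From $J(J+1)$ fresh copies one can compute symmetric matrices $\hat M_1,\dots,\hat M_J$ with the following property w.h.p. If $s\le J$ and $\|M_u\|\lesssim n$ for all $1\le u<s$, then
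\[ \|\hat M_s-M_s\|\lesssim B^{-1/2}\big(U_s+\|M_s\|\big). \]
\end{lemma}

\begin{proof}
Start with $Q_1=I$. Given $Q_s$, let $Z_i$ be $Q_s$ applied to the tensor product of $s$ fresh samples from $\cN(x_i,I)$, and let $Z_i'$ be an independent copy. Set
\[ \hat M_s=\sum_{i\in S}A_i,\qquad A_i=\tfrac12\big(Z_iZ_i'^\top+Z_i'Z_i^\top\big). \]
Let $W_s$ project onto the eigenvectors of $\hat M_s$ with the $\min\{K,d^s\}$ largest eigenvalues. Obtain $Q_{s+1}$ from $W_s$ by Lemma~\ref{lem:macaulay}.

\emph{Sampling error.} Condition on $Q_s$. Then $\EE\hat M_s=Q_sM_sQ_s$ and
\[ \Gamma_i:=\EE Z_iZ_i^\top=Q_s(x_ix_i^\top+I)^{\otimes s}Q_s. \]
Expand the tensor power. A term with $u$ identity factors has norm at most $r^{2(s-u)}$ and rank at most $\min\{d^u,\rank Q_s\}\le16N_u$. Its sum over $i\in S$ has norm at most $\|M_{s-u}\|$, where $M_0=|S|$. Hence
\[ \tr\Gamma_i\lesssim T_s:=\max_{0\le u\le s}r^{2(s-u)}N_u,\qquad\Big\|\sum_{i\in S}\Gamma_i\Big\|\lesssim n+\|M_s\|. \]
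We claim that
\begin{equation}\label{eq:T}
T_s\le B^{-2}\min\{U_s^2/n,\ U_s\}.
\end{equation}
For $u=0$ this follows from $r\ge B$, $n\ge K^2$ and $n/K\ge B^2$. For $u\ge1$, the first bound follows from the last part of~\eqref{eq:standing}. For the second, $N_u\le K^2$ gives $N_u\le K\sqrt{N_u}\le\sqrt n\,(r/B)^{2u}\le(n/K)(r/B)^{2u}$.

Every square matrix $X$ satisfies $(X+X^\top)^2\preceq2(XX^\top+X^\top X)$, so $\EE A_i^2\preceq(\tr\Gamma_i)\Gamma_i$. Also $\|A_i\|\le(\|Z_i\|^2+\|Z_i'\|^2)/2$. Apply Facts~\ref{fact:hyper} and~\ref{fact:ros} with $q=10J\log n$, followed by Markov's inequality. W.h.p.,
\[ \epsilon_s:=\|\hat M_s-Q_sM_sQ_s\|\lesssim\sqrt{T_s(n+\|M_s\|)}+T_s\lesssim B^{-1}(U_s+\|M_s\|). \]
At an order $u<s$ we have $\|M_u\|\lesssim n$, so the middle expression and~\eqref{eq:T} give the stronger bound $\epsilon_u\lesssim U_u/B$.

\emph{Projection error.} Let $e_u=\|M_u^{1/2}(I-Q_u)\|$, so that $e_1=0$. Since $Q_uM_uQ_u$ has rank at most $K$, the eigenvalues of $\hat M_u$ discarded by $W_u$ are at most $\epsilon_u$. Thus $\|(I-W_u)Q_uM_uQ_u(I-W_u)\|\le2\epsilon_u$, and
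\[ \|M_u^{1/2}(I-W_u)\|\le e_u+\sqrt{2\epsilon_u}. \]
Now $e_{u+1}$ is the maximum of $\|(I-Q_{u+1})v\|$ over the symmetric tensors $v=\sum_{i\in S}w_ix_i^{\otimes(u+1)}$ with $\|w\|=1$. Lemma~\ref{lem:macaulay} and the inequality $M_{u+1}\preceq r^2M_u\otimes I$ give
\[ e_{u+1}\lesssim\|M_{u+1}^{1/2}((I-W_u)\otimes I)\|\le r\,(e_u+\sqrt{2\epsilon_u}). \]
By induction $e_s^2\lesssim U_s/B$. Finally, $\|M_s-Q_sM_sQ_s\|\le2e_s\|M_s\|^{1/2}\lesssim B^{-1/2}(U_s+\|M_s\|)$.
\end{proof}

\subsection{Filtering}

Fix two indices $q,q'$ whose clusters are both contained in $S$. For density matrices $A$ on $\RR^d$ and $P$ on $(\RR^d)^{\otimes s}$, with $s\le J$, define the \emph{scores}
\[ \phi_A(x)=2+(x-x_q)^\top A(x-x_q),\qquad\psi_P(x)=\tr\big(P(xx^\top+I)^{\otimes s}\big). \]
The score $\phi_A(x_i)$ is the mean of $\|A^{1/2}(Y_i-Y_q')\|^2$ for two fresh copies $Y,Y'$. The score $\psi_P(x_i)$ is the mean of $\|P^{1/2}X\|^2$, where $X$ is a tensor product of $s$ fresh samples from $\cN(x_i,I)$. By~\eqref{eq:average}, either score can be estimated for all $i$ to within a factor $1\pm0.1$, using $\lesssim1$ fresh copies.

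\begin{definition}[Filter]
To \emph{filter} by a score, compute such estimates $\hat f_i$. If $\hat f_{q'}>2\hat f_q$, stop and \emph{reject} the pair. Otherwise remove from $S$ every $i$ with $\hat f_i>3\hat f_q$.
\end{definition}

Since $1.1/0.9<4/3$, a filter never rejects when $z_q=z_{q'}$. When it does not reject, it keeps the whole clusters of $q$ and $q'$, and every surviving point has score at most $4$ times that of $q$. In particular, after filtering by $\phi_A$,
\begin{equation}\label{eq:close}
(x_i-x_q)^\top A(x_i-x_q)\le6\qquad\text{for all }i\in S.
\end{equation}

Filtering by $\psi_P$ achieves little if $q$ itself has a large score. In that case we can find directions in $\RR^d$ along which $x_q$ is large.

\begin{lemma}\label{lem:direction}
Given $P$, one can compute from $\lesssim1$ fresh copies density matrices $A_1,\dots,A_s$ on $\RR^d$ such that w.h.p.\ $\max_tx_q^\top A_tx_q\ge0.8\,(\psi_P(x_q)^{1/s}-1)$.
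\end{lemma}

\begin{proof}
Let $V_t=\tr\big(P\,((x_qx_q^\top+I)^{\otimes t}\otimes I^{\otimes(s-t)})\big)$. Then $V_0=1$ and $V_s=\psi_P(x_q)$, so $V_t/V_{t-1}\ge\psi_P(x_q)^{1/s}$ for some $t$. Given fresh samples $y_1,\dots,y_{t-1}$ from $\cN(x_q,I)$, define a positive semidefinite matrix $C_t$ by
\[ y^\top C_ty=\tr\big(P\,(y_1y_1^\top\otimes\dots\otimes y_{t-1}y_{t-1}^\top\otimes yy^\top\otimes I^{\otimes(s-t)})\big). \]
Then $\EE\tr C_t=V_{t-1}$ and $\EE\,x_q^\top C_tx_q=V_t-V_{t-1}$. Let $A_t$ be an average of independent copies of $C_t$, normalized to have trace one, and apply~\eqref{eq:average} to both quantities.
\end{proof}

We measure progress by the trace of a high power of a matrix, as in~\cite{JLT20,DKKLT22}. Let $b$ be the least even integer with $2^b\ge4n^J$, and let $\eta=1/(100b)$. For a nonzero symmetric matrix $X$, write $\mathcal P(X)=X^b/\tr X^b$.

\begin{lemma}\label{lem:potential}
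Let $0\preceq M'\preceq M\ne0$ have dimension at most $n^J$, and let $\hat M$ be symmetric. If $\|\hat M-M\|\le\eta\|M\|$ and $\tr(\mathcal P(\hat M)M')\le\eta\|M\|$, then $\tr M'^b\le\frac12\tr M^b$.
\end{lemma}

\begin{proof}
Scale so that $\|M\|=1$. The eigenvalues of $M'$ below $1/2$ contribute at most $n^J2^{-b}\le\frac14\tr M^b$. If $v$ is a unit eigenvector of $M'$ with eigenvalue $\lambda\ge1/2$, Jensen's inequality gives $v^\top\hat M^bv\ge(v^\top\hat Mv)^b\ge(1-2\eta)^b\lambda^b$. These eigenvalues therefore contribute at most
\[ 2(1-2\eta)^{-b}\tr(\hat M^bM')\le2\eta(1-2\eta)^{-b}\tr\hat M^b. \]
By the triangle inequality for the Schatten $b$-norm, $\tr\hat M^b\le(1+2\eta)^b\tr M^b$. So this contribution is at most $3\eta\tr M^b\le\frac14\tr M^b$.
\end{proof}

\subsection{Testing a Pair}

\begin{lemma}\label{lem:test}
Let $\Delta\le R\le n$, and let $qq'$ be an edge of a given $R$-graph. There is a test, using $\lesssim1$ fresh copies, that accepts if $z_q=z_{q'}$ and rejects if $\|\mu_{z_q}-\mu_{z_{q'}}\|>R/2$, provided that all its high-probability estimates hold.
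\end{lemma}

We first describe the test. Put
\[ \theta=\frac{(\log n)^2}{\eta},\qquad\Theta=\frac{8(100\theta)^J}{\eta},\qquad\lambda_s=\frac n{4K}\Big(\frac R4\Big)^{2s},\qquad\tau_s=\max\{\Theta n,\lambda_s\}\quad(s\ge2). \]
Note that $\theta,\Theta\lesssim1$. Let $s_*$ be the least $s\ge2$ with $\lambda_s\ge\Theta n$. By~\eqref{eq:standing}, $s_*\le J$ when $B$ is large. Initially $S$ is the union of the neighborhoods of $q$ and $q'$.

\begin{enumerate}
\item[\textbf{Step 1.}] Set $h=|S|$ and $\tau_1=\max\{\theta h,\lambda_1\}$. Let $c$ be the average of a fresh copy over $S$, and compute $\hat M_1$ by Lemma~\ref{lem:moments}.
\begin{enumerate}
\item[(a)] If $\|\hat M_1\|>\tau_1$, filter by $\phi_A$ with $A=\mathcal P(\hat M_1)$, and repeat Step 1.
\item[(b)] Otherwise, accept if $\lambda_1\ge\theta h$, and go to Step 2 if not.
\end{enumerate}
\item[\textbf{Step 2.}] If $|S|\le h/2$, return to Step 1. Otherwise apply Lemma~\ref{lem:moments} to the current $S$, leaving $c$ and $h$ unchanged.
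\begin{enumerate}
\item[(a)] If $\|\hat M_s\|>\tau_s$ for some $2\le s\le s_*$, take the least such $s$ and put $P=\mathcal P(\hat M_s)$. Compute $A_1,\dots,A_s$ by Lemma~\ref{lem:direction}. Filter by $\phi_{A_1},\dots,\phi_{A_s}$ and $\psi_P$, and repeat Step 2.
\item[(b)] Otherwise, accept.
\end{enumerate}
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
\emph{Accuracy.} The set $S$ always contains the clusters of $q$ and $q'$, so $h\ge n/(2K)\ge d/2$. In Step 1, the mean $\bar x$ of the $x_i$ over $S$ has distribution $\cN(0,I/h)$, so $\|\bar x\|^2=O(\log n)$ w.h.p. The centers represented in $S$ have diameter at most $3R$. Hence $\|x_i\|\le r:=4R$ on $S$, and $U_s\lesssim\lambda_s\le\tau_s$. For large $B$, Lemma~\ref{lem:moments} gives
\begin{equation}\label{eq:accuracy}
\|\hat M_s-M_s\|\le\tfrac\eta{10}(\tau_s+\|M_s\|)
\end{equation}
whenever $\|M_u\|\le2\Theta n$ for all $1\le u<s$. Inequality~\eqref{eq:accuracy} has two consequences, which remain true with $\eta/4$ in place of $\eta/10$:
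\begin{itemize}
\item[(i)] if $\|\hat M_s\|\le\tau_s$, then $\|M_s\|\le2\tau_s$;
\item[(ii)] if $\|\hat M_s\|>\tau_s$, then $\|M_s\|\ge\tau_s/2$ and $\|\hat M_s-M_s\|\le\eta\|M_s\|$.
\end{itemize}
They always apply at $s=1$. On entering Step 2 we thus have $\|M_1\|\le2\theta h$, and this persists as $S$ shrinks. Since $\tau_u=\Theta n$ for $2\le u<s_*$, induction using (i) shows that (i) and (ii) apply at every order up to the one selected in Step 2(a), or up to $s_*$ in Step 2(b).

\emph{Correctness.} Only filters reject, and they never do so when $z_q=z_{q'}$. If the test accepts, then (i) gives $\|M_s\|\le2\lambda_s$ for $s=1$ or $s=s_*$. The whole cluster of $q$ lies in $S$, so
\[ \frac n{2K}\|x_q\|^{2s}\le\|M_s\|\le\frac n{2K}\Big(\frac R4\Big)^{2s}. \]
The same holds for $q'$, and therefore $\|x_q-x_{q'}\|\le R/2$. It remains to show that the test stops after $\lesssim1$ steps.

\emph{Progress in Step 1(a).} Let $\Sigma=\sum_{i\in S}(x_i-\bar x)(x_i-\bar x)^\top$, where $\bar x$ is the mean over the current $S$. This matrix does not depend on $c$, and it decreases in the semidefinite order whenever $S$ shrinks. In Step 1 we have $\|M_1-\Sigma\|=h\|\bar x\|^2\le\eta\tau_1/100$, so (ii) holds with $\Sigma$ in place of $M_1$. By~\eqref{eq:close}, the matrix $\Sigma'$ after filtering satisfies
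\[ \tr(A\Sigma')\le6h\le\eta\theta h/2\le\eta\|\Sigma\|. \]
So Lemma~\ref{lem:potential} shows that $\tr\Sigma^b$ is halved. This quantity starts at most $(9nR^2)^b$ and is at least $1$ before each halving. Hence Step 1(a) runs $\lesssim1$ times in total.

\emph{Progress in Step 2(a).} Let $S'$ and $M_s'$ be the set and the moment matrix after filtering. Suppose first that $\psi_P(x_q)>(100\theta)^J$. By Lemma~\ref{lem:direction}, $x_q^\top A_tx_q\ge64\theta$ for some $t$. By~\eqref{eq:close}, each $i\in S'$ has $\|A_t^{1/2}x_i\|\ge8\sqrt\theta-\sqrt6\ge2\sqrt\theta$. Thus
\[ 4\theta|S'|\le\tr(A_tM_1)\le2\theta h, \]
so $|S'|\le h/2$ and the test returns to Step 1. Suppose instead that $\psi_P(x_q)\le(100\theta)^J$. Then
\[ \tr(PM_s')\le\sum_{i\in S'}\psi_P(x_i)\le4(100\theta)^Jn=\eta\Theta n/2\le\eta\|M_s\|, \]
and Lemma~\ref{lem:potential} shows that $\tr M_s^b$ is halved. While $c$ is fixed, all the quantities $\tr M_u^b$ are nonincreasing and at most $(nr^{2J})^b$, and the one being halved is at least $1$. So Step 2 repeats $\lesssim1$ times in a row. It returns to Step 1 at most $\log_2n$ times, because $|S|$ has halved each time.

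Every step uses $\lesssim1$ fresh copies, which completes the proof.
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
After the reductions leading to~\eqref{eq:standing}, we have an $R_0$-graph with $R_0\le n$. Given an $R$-graph with $R\ge\Delta$, run the test of Lemma~\ref{lem:test} on every edge and keep the accepted edges. The result is an $(R/2)$-graph. All the tests in one such stage can read the same block of $\lesssim1$ fresh copies, since we analyze each test separately and take a union bound. After $O(\log n)$ stages we have $R<\Delta$, and the components of the graph are the clusters.

The total number of copies is $\lesssim1$ and does not depend on $B$. We may therefore choose $B$, then $B_0$, and then the constant $C$ in the theorem. The algorithm gives up if any test exceeds its bound on the number of steps. It uses $\lesssim n^3$ high-probability estimates, so it fails with probability at most $1/n$. After the dimension reduction, every matrix has dimension at most $n^J$, so the running time is $n^{O(J)}d^{O(1)}$.
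\end{proof}

\end{document}
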